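\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,amsmath,amsthm}
\usepackage[all,cmtip]{xy}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\G}{{\mathbb G}}
\newcommand{\Kbar}{{\overline K}}
\newcommand{\calA}{{\mathcal A}}
\newcommand{\calE}{{\mathcal E}}
\newcommand{\calF}{{\mathcal F}}
\newcommand{\calL}{{\mathcal L}}
\newcommand{\calO}{{\mathcal O}}
\newcommand{\calW}{{\mathcal W}}
\newcommand{\calX}{{\mathcal X}}
\newcommand{\kg}{{\mathsf k}}
\newcommand{\et}{\textup{\'et}}
\newcommand{\To}{\longrightarrow}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Cor}{Cor}
\DeclareMathOperator{\DM}{DM}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{Theorem}{Theorem}[section]
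\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{Relative Galois cohomology of genus one curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $V$ be a genus one curve of square free index over a field of characteristic zero. We determine, in every degree, the Galois cohomology classes split by the function field of $V$. All of them are obtained from one Brauer class on the Jacobian by specialization, cup product and corestriction. The same Brauer class detects the norms from $V$ in Milnor $K$-theory. These are genus one analogues of theorems of Orlov, Vishik and Voevodsky and of Merkurjev and Suslin. We also determine the Witt kernel of every genus one curve of period two.
\end{abstract}

\section{Introduction}

For a field $F$ of characteristic zero, put $\HH^n(F)=\HH^n(F,\Q/\Z(n-1))$. The relative cohomology of a geometrically integral variety $V$ over $K$ is
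\[
\HH^n(V/K):=\ker\bigl(\HH^n(K)\to\HH^n(K(V))\bigr).
\]
In degree $2$ this is the relative Brauer group $\Br(V/K)$. When $V$ is a conic, or a Severi-Brauer variety of prime degree, the class of $V$ in $\Br(K)$ governs all degrees. Its multiples by Milnor $K$-theory make up the relative cohomology, and its annihilator consists of the norms from closed points of $V$. These are cases of the exact sequences of Orlov, Vishik and Voevodsky~\cite{OVV} and of Merkurjev and Suslin~\cite{MS}.

A genus one curve $V$ is not classified by an element of $\Br(K)$, but it determines a class $\calA_V$ in the Brauer group of its Jacobian $E$. By work of Lichtenbaum~\cite{Lic} and of \c Ciperiani and Krashen~\cite{CK}, the values of $\calA_V$ on $E(K)$ make up $\Br(V/K)$ when the period and index of $V$ agree. Algebras representing $\calA_V$ have been constructed by Haile and Han~\cite{HH}, Kuo~\cite{Kuo} and Fisher~\cite{Fis}. Creutz~\cite{Cre} described $\Br(V/K)$ explicitly for all torsors of period two. Recently Reichstein and Scavia~\cite{RS} found Brauer classes split by no genus one curve, and Antieau, Auel and Scavia~\cite{AAS} showed that there are none over number fields.

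This work all concerns degree $2$. We know of no earlier description of $\HH^n(V/K)$ for $n>2$ over a general field. Here we show that $\calA_V$ governs all degrees as soon as the index of $V$ is square free.

\subsection{Statement of the results}

From now on $K$ is a field of characteristic zero and $V$ is a torsor under an elliptic curve $E$ over $K$. The class $\calA_V\in\Br(E)$ is the one which vanishes at the origin and corresponds to $V$ in $\HH^1(K,\Pic(\overline E))$. We write $K_m(F)$ for the Milnor $K$-groups of a field $F$.

\subsection{Curves of square free index}

The following theorem is proven in Section~\ref{sec:two}. It applies to every smooth plane cubic and to every genus one curve $y^2=g(x)$.

\begin{Theorem}\label{thm:main}
Suppose the index of $V$ is square free, and let $m\ge0$.
\begin{enumerate}
\item The sequence
\[
\bigoplus_{P\in E}K_m(K(P))\stackrel{\calA_V}\To\HH^{m+2}(K)\To\HH^{m+2}(K(V))
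\]
is exact, where $u\in K_m(K(P))$ is sent to $\Cor_{K(P)/K}(\calA_V(P)\cup u)$.
\item The sequence
\[
\bigoplus_{z\in V}K_m(K(z))\xrightarrow{\ \textup{Norm}\ }K_m(K)\xrightarrow{\ \calA_V\cup\ }\HH^{m+2}(K(E))
\]
is exact.
\end{enumerate}
Both sums run over closed points.
\end{Theorem}

In contrast with the case of conics, the corestrictions cannot be dispensed with. Section~\ref{sec:examples} gives a curve of index $2$ with $\Br(V/K)=0$ and $\HH^3(V/K)\ne0$.

\subsection{Torsors of period two}

The analogous problem for quadratic forms asks for the kernel of $W(K)\to W(K(V))$. For hyperelliptic curves it was studied by Shick~\cite{Shi}. In Section~\ref{sec:Witt} we solve it for all the genus one curves of period two considered in~\cite{Cre}, including those of index $4$.

\begin{Theorem}\label{thm:Witt}
Suppose $V$ has period $2$. Then the kernel of $W(K)\to W(K(V))$ is generated as a group by the Scharlau transfers $\Tr_{L/K}(\lambda\, n_Q)$. Here $L/K$ is a finite extension, $\lambda\in L^\times$, and $n_Q$ is the norm form of a quaternion algebra $Q$ whose class lies in $\Br(V_L/L)$.
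\end{Theorem}

\subsection{Arbitrary genus one curves}

For any $V$, define the higher period and index subgroups of $K_m(K)$ by
\[
P_m(V)=\{x:\calA_V\cup x=0\text{ in }\HH^{m+2}(K(E))\},\qquad
I_m(V)=\sum_{z\in V}N_{K(z)/K}K_m(K(z)).
\]
For $m=0$ these are the subgroups of $\Z$ generated by the period and the index. The next result, proven in Section~\ref{sec:relative}, extends the exact sequence of \cite[Theorem 1.1]{Cre} to all degrees.

\begin{Theorem}\label{thm:general}
For every $V$ and every $m\ge0$ we have $I_m(V)\subset P_m(V)$, and there is an exact sequence
\[
\bigoplus_{P\in E}K_m(K(P))\stackrel{\calA_V}\To\HH^{m+2}(V/K)\To\frac{P_m(V)}{I_m(V)}\To0.
\]
\end{Theorem}

Both parts of Theorem~\ref{thm:main} therefore amount to the equality $P_m(V)=I_m(V)$. Some hypothesis on the index is needed, since the equality fails for $m=0$ on Cassels' curve of period $2$ and index $4$~\cite{Cas}. We do not determine $P_m(V)/I_m(V)$ for $m\ge1$ when the index is not square free.

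The equality is suggested by the Fourier-Mukai equivalence between sheaves on $V$ and $\calA_V$-twisted sheaves on $E$ (see~\cite{Cal}), which exchanges rank and degree. Our proof uses a linear equivalence on a symmetric power of $V$ in its place. This gives the result up to a factor of $2$. The main difficulty is to remove that factor when the index is $2$, which we do with Euler characteristics in connective $K$-theory. Their use for dividing degrees is familiar from degree formulas, as in~\cite{Zai}.

\subsection{Notation}

We write $\DM$ for the category of motives over $K$ with integral coefficients, and $\DM_\et$ for its \'etale version, with $\Z(1)$ inverted in both; see \cite{MVW,CD}. For a smooth projective variety $X$, the dual of the motive $M(X)$ is denoted $\Z^X$, and $\int_X$ is the push forward to $\Spec K$. The Picard scheme $\Pic_X$ is regarded as an \'etale sheaf with transfers. We fix $m\ge0$, and for an object $M$ of either category we put
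\[
\Gamma(M):=\Hom(\Z,M(m)[m]).
\]
Thus $\Gamma(\Z^X(j)[i])$ is the motivic, respectively \'etale motivic, cohomology group $\HH^{m+i}(X,\Z(m+j))$.

\section{The relative cohomology of a genus one curve}\label{sec:relative}

\subsection{\'Etale motives}

We use the norm residue theorem in its Beilinson-Lichtenbaum form~\cite[Section 6]{Voe11}: for $X$ smooth and $j\ge0$,
\begin{equation}\label{eq:BL}
\HH^i(X,\Z(j))\simeq\HH^i_\et(X,\Z(j))\qquad\text{for }i\le j+1.
\end{equation}
For a field $F$ this gives $\HH^j_\et(F,\Z(j))=K_j(F)$ and $\HH^{j+1}_\et(F,\Z(j))=0$. One also has $\HH^{m+3}_\et(F,\Z(m+1))=\HH^{m+2}(F)$.

\begin{Lemma}\label{lem:curve}
Let $X$ be a smooth projective integral curve over $K$.
\begin{enumerate}
\item $\HH^{m+2}_\et(X,\Z(m+1))$ is generated by the Gysin images of the groups $K_m(K(z))$, for $z\in X$ closed.
\item $\HH^{m+3}_\et(X,\Z(m+1))$ injects into $\HH^{m+2}(K(X))$.
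\end{enumerate}
\end{Lemma}

\begin{proof}
Both statements follow from the localization sequence, because $\HH^{m+2}_\et(K(X),\Z(m+1))$ and $\HH^{m+1}_\et(K(z),\Z(m))$ vanish.
\end{proof}

Let $\calF$ be an \'etale sheaf with transfers and let $f:X\to\Spec K$ be smooth. For $j\ge0$, morphisms $\calF\otimes M(X)\to\Z(j)[i]$ in $\DM_\et$ are the same as morphisms $\calF\to Rf_*\Z(j)[i]$ in the derived category of \'etale sheaves with transfers.

\begin{Lemma}\label{lem:homs}
In $\DM_\et$ we have $\Hom(\calF,\Z(-1)[-3])=0$. If $X$ is smooth, projective and geometrically connected, then $\Hom(\calF,\Z^X)$ is the group of sheaf homomorphisms $\calF\to\Z$.
\end{Lemma}

\begin{proof}
The complex $Rf_*\Z$ lies in degrees $\ge0$, and $f_*\Z=\Z$. This gives the second statement. Since $\Z(1)[1]$ is a summand of $M(\G_m)$, the first group is a summand of $\Hom(\calF\otimes M(\G_m),\Z[-2])$, which is zero for the same reason.
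\end{proof}

\subsection{The Picard triangle}

By duality $M(V)\simeq\Z^V(1)[2]$. In $\DM_\et$ this is the complex $Rf_*\G_m[1]$, whose cohomology sheaves are $\G_m=\Z(1)[1]$ in degree $-1$ and $\Pic_V$ in degree $0$ (cf.~\cite[Section 3.4]{Voe00}). So there is an exact triangle
\begin{equation}\label{eq:triangle}
\Z(1)[2]\stackrel{f^*}\To\Z^V(1)[2]\To\Pic_V\stackrel{\mathfrak a_V}\To\Z(1)[3].
\end{equation}
Apply $\Gamma$ and use Lemma~\ref{lem:curve}(2). The result is an exact sequence
\begin{equation}\label{eq:basic}
\HH^{m+2}_\et(V,\Z(m+1))\To\Gamma(\Pic_V)\stackrel{\mathfrak a_V}\To\HH^{m+2}(V/K)\To0.
\end{equation}
On points over a field $L$, the map $\mathfrak a_V$ is, up to sign, the usual obstruction $\Pic_V(L)\to\Br(L)$. For $P\in E(L)=\Pic^0_V(L)$, Lichtenbaum's theorem (see \cite[Section 3.3]{Cre}) says that
\begin{equation}\label{eq:Lichtenbaum}
\mathfrak a_V(P)=\pm\calA_V(P).
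\end{equation}
The sign will not matter.

Let $L/K$ be finite, $D\in\calF(L)$ and $u\in K_m(L)$. As in~\cite{KY}, define $\{D,u\}_{L/K}\in\Gamma(\calF)$ as the composite of the transfer $\Z\to M(\Spec L)$ with the product $D\otimes u:M(\Spec L)\to\calF(m)[m]$. These symbols are natural in $\calF$. For $\calF=\Pic_V$ the definition gives
\begin{equation}\label{eq:symbols}
\mathfrak a_V\{D,u\}_{L/K}=\Cor_{L/K}(\mathfrak a_V(D)\cup u),\qquad
\deg\{D,u\}_{L/K}=\deg(D)\,N_{L/K}(u).
\end{equation}
By Lemma~\ref{lem:curve}(1), the image of the first map in~\eqref{eq:basic} is generated by the symbols $\{[z],u\}_{L/K}$ with $z\in V(L)$.

\subsection{Specialization}

\begin{Lemma}\label{lem:degree}
The sequence $0\to E\to\Pic_V\to\Z\to0$ induces an exact sequence
\[
\Gamma(E)\To\Gamma(\Pic_V)\stackrel{\deg}\To P_m(V)\To0,
\]
and $\Gamma(E)$ is generated by the symbols $\{P,u\}_{K(P)/K}$, for $P\in E$ closed.
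\end{Lemma}

\begin{proof}
The origin splits the triangle~\eqref{eq:triangle} for the curve $E$, so
\[
\Z^E(1)[2]\simeq\Z(1)[2]\oplus E\oplus\Z.
\]
Lemma~\ref{lem:curve}(1) for $E$ now gives the generators of $\Gamma(E)$.

The extension class of $\Pic_V$ in $\Hom(\Z,E[1])=\HH^1(K,E)$ is that of $\Pic^1_V=V$. So the image of $\deg$ is the kernel of the map $K_m(K)\to\Gamma(E[1])$ given by multiplication by $[V]$. The split inclusion $E[1]\to\Z^E(1)[3]$ carries $[V]$ to $\pm\calA_V$, by the definition of $\calA_V$. Hence it carries $[V]\cdot x$ to $\pm\calA_V\cup x\in\HH^{m+3}_\et(E,\Z(m+1))$. By Lemma~\ref{lem:curve}(2) this vanishes exactly when $x\in P_m(V)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
By~\eqref{eq:basic}, $\HH^{m+2}(V/K)$ is the quotient of $\Gamma(\Pic_V)$ by the subgroup generated by the $\{[z],u\}_{L/K}$. By~\eqref{eq:symbols}, the image of this subgroup under $\deg$ is $I_m(V)$. So Lemma~\ref{lem:degree} yields $I_m(V)\subset P_m(V)$ and an exact sequence
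\[
\Gamma(E)\to\HH^{m+2}(V/K)\to P_m(V)/I_m(V)\to0.
\]
The first map is computed on generators by \eqref{eq:Lichtenbaum} and~\eqref{eq:symbols}.
\end{proof}

\section{Torsors of prime index}\label{sec:prime}

\subsection{The symmetric power}

Suppose $V$ has prime index $p$, and put $d=p-1$. By Riemann-Roch there is a closed point $z\in V$ of degree $p$. In particular $pK_m(K)\subset I_m(V)$.

Let $Y=\Sym^pV$, and let $\sigma:Y\to E$ send a divisor $D$ to the class of $D-z$. This is a smooth projective morphism. Its fiber $Y_P$ over a point $P$, closed or generic, is a Severi-Brauer variety of dimension $d$. The class of $Y_P$ is $\pm\calA_V(P)$, by \cite[Lemma 2.2]{Cre} and~\eqref{eq:Lichtenbaum}.

We need three divisors on $Y$. The first is the fiber $Y_0$ over the origin. The other two, $\Xi$ and $\Delta$, are the respective images of the maps
\[
z\times\Sym^{p-1}V\to Y,\quad(v,D)\mapsto v+D,\qquad
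V\times\Sym^{p-2}V\to Y,\quad(v,D)\mapsto2v+D.
\]
Both maps are birational onto their images.

\begin{Lemma}\label{lem:divisors}
The divisor $\Delta+2Y_0$ is linearly equivalent to $2\Xi$. If $p=2$ and $q:V\times V\to Y$ is the quotient map, then $\omega_Y\simeq\calO(Y_0-\Xi)$ and $q_*\calO\simeq\calO\oplus\omega_Y$.
\end{Lemma}

\begin{proof}
Let $s_1,\dots,s_p\in K(V)$ be a basis of $\HH^0(V,\calO(z))$. Consider the Frobenius-Stickelberger determinant $h=\det(s_i(v_j))$ on $V^p$. As a section of $\calO(z)^{\boxtimes p}$, it vanishes exactly where two of the $v_j$ agree or $\sum v_j$ is equivalent to $z$. Fixing all but one of the $v_j$ in general position shows that these zeros are simple. The function $h^2$ is symmetric. The map $V^p\to Y$ has ramification index $2$ along the diagonals and is \'etale elsewhere. So $h^2$ has divisor $\Delta+2Y_0-2\Xi$ on $Y$.

Let $p=2$ and let $\delta$ be the diagonal. The divisor of $h$ shows that $q^*(Y_0-\Xi)$ is equivalent to $-\delta$. Also $q^*\omega_Y\simeq\calO(-\delta)$, since $\omega_{V\times V}$ is trivial. The map $q^*$ is injective on Picard groups, because the involution has fixed points and so only one of the two linearizations of $\calO$ descends. This proves the formula for $\omega_Y$.

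Finally, a generator of $\omega_{V\times V}$ is anti-invariant. Multiplication by it identifies the anti-invariant part of $q_*\calO$ with the invariant part of $q_*\omega_{V\times V}$, which is $\omega_Y$.
\end{proof}

\begin{Lemma}\label{lem:intersect}
Let $w\in\HH^{m+2d}(Y,\Z(m+d))$. Then $\int_Yw\cdot[\Xi]$ and $\int_Yw\cdot[\Delta]$ lie in $I_m(V)$. If $\sigma_*w$ agrees with $x\in K_m(K)$ at the generic point of $E$, then $\int_Yw\cdot[Y_0]=x$.
\end{Lemma}

\begin{proof}
Each of $[\Xi]$ and $[\Delta]$ has the form $j_*1$, where $j:Z\to Y$ and $Z$ is smooth, projective and admits a morphism to $V$. Then $\int_Yw\cdot j_*1=\int_Zj^*w$ lies in the image of $\int_V:\HH^{m+2}(V,\Z(m+1))\to K_m(K)$, which is $I_m(V)$.

By the projection formula, $\int_Yw\cdot[Y_0]$ is the restriction of $\sigma_*w\in\HH^m(E,\Z(m))$ to the origin. This is the specialization of its generic value, namely $x$.
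\end{proof}

\subsection{Odd index}

The next lemma is a consequence of work of Merkurjev and Suslin~\cite{MS}; see also Kahn and Levine~\cite{KL}.

\begin{Lemma}\label{lem:SB}
Let $S$ be the Severi-Brauer variety of an algebra $A$ of prime degree $p$ over a field $F$ of characteristic zero. After localization at $p$, the sequence
\[
0\To\HH^{m+2d}(S,\Z(m+d))\stackrel{\int_S}\To K_m(F)\xrightarrow{[A]\cup}\HH^{m+2}(F)
\]
is exact.
\end{Lemma}

\begin{proof}
This is clear if $A$ is split. Otherwise, by restriction and corestriction, we may pass to an extension of degree prime to $p$ and assume that $\mu_p\subset F$ and that $[A]$ is a nontrivial symbol. By \cite[Theorem 2.1]{MS}, the annihilator of such a symbol in $K_m(F)/p$ is generated by norms from finite splitting fields. Moreover $pK_m(F)$ consists of norms, and $\HH^{m+2}(F,\mu_p^{\otimes(m+1)})$ injects into $\HH^{m+2}(F)$ by the norm residue theorem. This gives exactness at $K_m(F)$.

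For the injectivity, let $\calX$ be the motive of the \v Cech simplicial scheme of $S$, with coefficients in $\Z_{(p)}$. Write $\HH^{i,j}$ for motivic cohomology of degree $i$ and weight $j$. The motive $M(S)$ is the Rost motive of $[A]$. So by \cite[Section 5]{Voe11} there are a motive $M'$ and exact triangles
\[
\calX(d)[2d]\to M(S)\to M',\qquad M'(1)[2]\to M(S)\to\calX,
\]
where $\calX(d)[2d]\to M(S)$ factors through the fundamental class $\Z(d)[2d]\to M(S)$. The first triangle shows that the kernel of $\int_S$ lies in the image of $\HH^{m+2d,m+d}(M')$. Since $p>\dim S$ we have $\HH^{m+2p,m+p}(S)=0$. Hence the second triangle embeds $\HH^{m+2d,m+d}(M')$ in $\HH^{m+2p+1,m+p}(\calX)$.

By \cite[Theorem 1.15]{MS}, the groups $\HH^{i,j}(\calX)$ with $i>j$ are generated over $K_*(F)$ by classes $\delta\gamma^k$ and $\gamma^{k+1}$ for $k\ge0$, where $\delta$ has bidegree $(3,1)$ and $\gamma$ has bidegree $(2p+2,p)$. They therefore vanish unless $i-j\equiv0$ or $2\pmod{p+2}$. In particular $\HH^{m+2p+1,m+p}(\calX)=0$.
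\end{proof}

\begin{Proposition}\label{prop:odd}
If the index of $V$ is an odd prime $p$, then $P_m(V)=I_m(V)$.
\end{Proposition}

\begin{proof}
As $pK_m(K)\subset I_m(V)$, we may localize at $p$. Let $x\in P_m(V)$. Lemma~\ref{lem:SB}, applied to the generic fiber $Y_\eta$ of $\sigma$, gives $w_\eta\in\HH^{m+2d}(Y_\eta,\Z(m+d))$ with push forward $x\in K_m(K(E))$.

The residue of $w_\eta$ at a closed point $P\in E$ lies in $\HH^{m-1+2d}(Y_P,\Z(m-1+d))$. For $m=0$ this group is zero. For $m\ge1$ the push forward of the residue to $K_{m-1}(K(P))$ is the residue of $x$, which is zero. So the residue itself vanishes, by the injectivity in Lemma~\ref{lem:SB}.

By the localization sequence, $w_\eta$ extends to a class $w$ on $Y$. Lemmas~\ref{lem:divisors} and~\ref{lem:intersect} now give
\[
2x=\int_Yw\cdot2[Y_0]=\int_Yw\cdot(2[\Xi]-[\Delta])\in I_m(V).
\]
Since $p$ is odd, $x\in I_m(V)$.
\end{proof}

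\section{Torsors of index two}\label{sec:two}

When $p=2$, the argument above only gives the trivial statement $2x\in I_m(V)$. We will use instead the relation $[q_*\calO]=1+[\omega_Y]$ in $K_0(Y)$.

\subsection{Connective $K$-theory}

Let $\kg$ be the effective cover of the algebraic $K$-theory spectrum over $K$. We work in the stable $\infty$-category of $\kg$-modules. We write $M(j)[i]$ for $\Sigma^{i,j}M$ and put $\Gamma(M)=\Hom(\kg,M(m)[m])$. For $X$ smooth and projective, $\kg^X$ is the function spectrum, so that $\Gamma(\kg^X(j)[i])=\kg^{m+i,m+j}(X)$. We use the following known facts.

\begin{enumerate}
\item[(K1)] There is a map of oriented commutative ring spectra $\kg\to H\Z$, which identifies $H\Z$ with the cofiber of the Bott element $\beta:\kg(1)[2]\to\kg$ \cite{Lev,GRSO}. The category of $H\Z$-modules is $\DM$ \cite{RO}. So each $\kg$-module $M$ has a reduction $\overline M=M\otimes_\kg H\Z\in\DM$, and there is a natural cofiber sequence $M(1)[2]\stackrel\beta\to M\to\overline M$.
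\item[(K2)] For $X$ smooth, $\kg^{i,j}(X)=0$ when $i>j+\dim X$, because $\kg$ is connective \cite{SO}.
\item[(K3)] For $X$ smooth and $j\le0$ we have $\kg^{2j,j}(X)=K_0(X)$, compatibly with push forwards. For a line bundle $\calL$ we have $\beta c_1(\calL)=1-[\calL^\vee]$ \cite{DL}.
\item[(K4)] Smooth projective varieties satisfy Poincar\'e duality for $\kg$ \cite{PY}. Pull backs and push forwards are maps of $\kg$-modules, and they reduce to the usual maps between the motives $\overline{\kg^X}=\Z^X$.
\end{enumerate}

\subsection{Cancelling the Bott element}

Multiplication by $\beta$ need not be injective on $\Gamma(\kg)$. The next lemma shows that the error made in cancelling it is governed by a morphism of motives.

\begin{Lemma}\label{lem:Bott}
Suppose given a homotopy commutative square of $\kg$-modules
\[
\xymatrix{M\ar[r]^\Phi\ar[d]_\mu&N\ar[d]^\Lambda\\ \kg\ar[r]^-\beta&\kg(-1)[-2]}
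\]
with $\Gamma(M(1)[3])=0$. Let $G=\fib(\overline\Phi)\in\DM$. Then there is a morphism $e:G\to\Z(-1)[-3]$ in $\DM$ with the following property. If $g\in\Gamma(G)$ satisfies $e(g)=0$ and has image $a\in\Gamma(\overline M)$, then $\overline\mu(a)$ lies in the image of
\[
\overline\Lambda:\Gamma(\overline N(1)[2])\to\Gamma(\Z)=K_m(K).
\]
\end{Lemma}

\begin{proof}
Choose a homotopy for the square. Let
\[
T=M\times_NN(1)[2]=\fib(M\to\overline N),
\]
where the fiber product is taken along $\Phi$ and $\beta$. The map $M\to\overline M$ induces $\rho:T\to G$, with fiber $M(1)[2]$. By the hypothesis, $\Gamma(T)\to\Gamma(G)$ is surjective.

The same construction for the bottom row gives $\rho_0:T_0\to G_0$. The square induces compatible maps $T\to T_0$ and $G\to G_0$, the second being a morphism in $\DM$.

Put $J=\Z(-1)[-3]$. The module $T_0=\kg\times_{\kg(-1)[-2]}\kg$ has two projections $p_1,p_2$ to $\kg$. The fiber of $p_1$ is $J$, and the diagonal splits $p_1$, so $T_0=\kg\oplus J$. The reduction of $\beta$ is zero, as it lies in $\HH^{-2}(K,\Z(-1))=0$. So the canonical map $J\to G_0$ has a retraction $r$ in $\DM$.

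The composite $r\rho_0$ is the identity on $J$. It is zero on the summand $\kg$, because $\Hom(\kg,J)=\HH^{-3}(K,\Z(-1))=0$. Thus $r\rho_0$ is the projection onto $J$. Since $p_2-p_1$ vanishes on the diagonal, it factors through $r\rho_0$.

Let $e$ be the composite of $G\to G_0$ with $r$. Given $g$ as in the statement, lift it to $\Gamma(T)$. Let $\tilde a\in\Gamma(M)$ and $\tilde b\in\Gamma(N(1)[2])$ be the components of the lift. Its image in $\Gamma(T_0)$ has components $\mu(\tilde a)$ and $\Lambda(\tilde b)$, and is sent by $r\rho_0$ to $e(g)=0$. Hence $\mu(\tilde a)=\Lambda(\tilde b)$. Reducing this equality gives the result.
\end{proof}

\subsection{The norm criterion}

\begin{Proposition}\label{prop:two}
If $V$ has index $2$, then $P_m(V)=I_m(V)$.
\end{Proposition}

\begin{proof}
We keep the notation of Section~\ref{sec:prime}, so that $Y$ is a surface. Let $\mathrm{pr}:V\times V\to V$ be the first projection. Put
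\[
M=\kg^Y(1)[2]\oplus\kg,\qquad N=\kg^E\oplus\kg^V,
\]
and define maps of $\kg$-modules by
\begin{align*}
\Phi(w,x)&=(\sigma_*w-x\cdot1_E,\ \mathrm{pr}_*q^*w),\\
\Lambda(b_1,b_2)&=\textstyle\int_Vb_2-2\int_Eb_1,\\
\mu(w,x)&=\textstyle-\int_Yw\cdot c_1(\omega_Y^\vee).
\end{align*}

\emph{Step 1: Lemma~\ref{lem:Bott} applies.} By (K2),
\[
\Gamma(M(1)[3])=\kg^{m+5,m+2}(Y)\oplus\kg^{m+3,m+1}(K)=0.
\]
By (K3) and (K4), homotopy classes of maps $M\to\kg(-1)[-2]$ correspond to elements of $K_0(Y)\oplus K_0(K)$. Here $(y,c)$ corresponds to the map $(w,x)\mapsto\int_Yyw+cx$. By the projection formula and Lemma~\ref{lem:divisors}, $\Lambda\Phi$ corresponds to
\[
([q_*\calO]-2,\ 2\chi(\calO_E))=([\omega_Y]-1,\ 0).
\]
By (K3), so does $\beta\mu$. Let $G$ and $e$ be as in the lemma.

\emph{Step 2: a morphism from $\Pic_V$.} Let $s:\Pic_V\to\Pic_Y$ be the homomorphism
\[
s(D)=q_*\mathrm{pr}^*D-\deg(D)\,Y_0.
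\]
The complex $\Z^Y(1)[2]$ receives a map from $\tau_{\le0}(Rf_*\G_m[1])$, where now $f:Y\to\Spec K$. The rational point $z\in Y(K)$ splits this truncation as $\G_m[1]\oplus\Pic_Y$. So $s$ and $\deg$ together define a morphism $t:\Pic_V\to\overline M_\et$ in $\DM_\et$.

By Lemma~\ref{lem:homs}, $\overline\Phi t$ is a pair of homomorphisms $\Pic_V\to\Z$. These are determined by their values on the classes of points $v\in V(\Kbar)$. The curve $\xi_v=q(v\times V)$ is a section of $\sigma$, and $Y_0$ is a fiber. So the first value is
\[
\sigma_*(\xi_v-Y_0)-1=0.
\]
We have $q^*\xi_v=v\times V+V\times v$, and $q^*Y_0$ is the graph of the involution defined by $|z|$. Both divisors have degree $1$ over $V$, so the second value is also $0$.

Thus $\overline\Phi t=0$, and $t$ lifts to a morphism $t':\Pic_V\to G_\et$. By Lemma~\ref{lem:homs} again, $e_\et\circ t'=0$.

\emph{Step 3: comparison.} There is an exact sequence
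\[
\Gamma(\overline M[-1])\to\Gamma(\overline N[-1])\to\Gamma(G)\to\Gamma(\overline M)\to\Gamma(\overline N).
\]
Its four outer terms are sums of groups $\HH^i(X,\Z(j))$ with $j\ge0$ and $i\le j+1$. By~\eqref{eq:BL} and the five lemma, $\Gamma(G)\simeq\Gamma(G_\et)$. Also $\Gamma(\Z(-1)[-3])=\HH^{m-3}(K,\Z(m-1))$ injects into its \'etale counterpart: it is zero for $m=0$, and~\eqref{eq:BL} applies for $m\ge1$.

\emph{Step 4: conclusion.} Let $x\in P_m(V)$. By Lemma~\ref{lem:degree} there is $\tilde x\in\Gamma(\Pic_V)$ with $\deg\tilde x=x$. Let $g\in\Gamma(G)$ correspond to $t'(\tilde x)$. Steps 2 and 3 show that $e(g)=0$. The image of $g$ in $\Gamma(\overline M)$ is a pair $(w,x)$, with $w\in\HH^{m+2}(Y,\Z(m+1))$ and $\sigma_*w=x\cdot1_E$. By Lemma~\ref{lem:Bott},
\[
\overline\mu(w,x)=\int_Vb_2-2\int_Eb_1
\]
for some $b_1\in\HH^{m+2}(E,\Z(m+1))$ and $b_2\in\HH^{m+2}(V,\Z(m+1))$. The right side lies in $I_m(V)+2K_m(K)=I_m(V)$. On the other hand, Lemmas~\ref{lem:divisors} and~\ref{lem:intersect} give
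\[
\overline\mu(w,x)=\int_Yw\cdot([Y_0]-[\Xi])\equiv x\pmod{I_m(V)}.
\]
So $x\in I_m(V)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:general} it suffices to show, for each prime $p$, that $P_m(V)$ and $I_m(V)$ agree after localization at $p$.

Let $V_p$ be the $p$-primary part of $V$ in $\HH^1(K,E)$. The period and index of a torsor have the same prime factors, and the index of $V_p$ divides that of $V$. So the index of $V_p$ is $1$ or $p$. Since $\calA_{V_p}$ is a multiple of $\calA_V$, Propositions~\ref{prop:odd} and~\ref{prop:two} give
\[
P_m(V)\subset P_m(V_p)=I_m(V_p).
\]
Suppose $V_p$ has a point over a finite extension $L$ of $K$. Then $V_L$ has period, and hence index, prime to $p$. So $I_m(V_L)$ and $K_m(L)$ agree after localization at $p$. Taking norms to $K$ shows that $I_m(V_p)\subset I_m(V)$ after localization at $p$.
\end{proof}

\section{Witt kernels of torsors of period two}\label{sec:Witt}

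This section is independent of the preceding ones. The use of lattices on a conic follows Rost~\cite{Ros}. For curves of index $2$, the bundles that arise are the representations of the algebra of Haile and Han~\cite{HH}.

Suppose $V$ has period $2$. A rational divisor class of degree $2$ gives a double cover $\pi:V\to C$ of a conic. Let $\iota$ be its involution, put $F=K(C)$, and write $K(V)=F(y)$ with $y^2=g\in F$.

\begin{Lemma}\label{lem:lattice}
Let $b$ be a nondegenerate symmetric bilinear form over $K$ that is hyperbolic over $K(V)$. Then there are an anisotropic form $(W,b')$ over $K$, a vector bundle $\calE$ on $V$ and an isomorphism $\pi_*\calE\simeq W\otimes\calO_C$ such that
\begin{enumerate}
\item $b$ and $b'$ have the same class in $W(F)$, and
\item $b'(\lambda u,v)=b'(u,\iota(\lambda)v)$ for all $\lambda\in K(V)$ and $u,v\in W\otimes F$.
\end{enumerate}
\end{Lemma}

\begin{proof}
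Let $(U,b_0)$ be the anisotropic part of $b_F$. It is hyperbolic over $F(y)$, so it is divisible by $\langle1,-g\rangle$ \cite[Theorem VII.3.2]{Lam}. This makes $U$ a $K(V)$-vector space satisfying the identity in (2).

Consider coherent $\pi_*\calO_V$-submodules $\calW\subset U$ of full rank on which $b_0$ takes values in $\calO_C$. These exist and have degree at most $0$, so we may choose a maximal one. We claim that it is unimodular.

Suppose it is not unimodular at a closed point $c\in C$. The second residue of $b_0$ at $c$ vanishes, since $b_0$ is Witt equivalent to a constant form. So every maximal integral $\calO_{C,c}$-lattice is unimodular, and there is $v\notin\calW_c$ such that $\calW_c+\calO_{C,c}v$ is integral. Write $(\pi_*\calO_V)_c=\calO_{C,c}[y_c]$ with $\iota(y_c)=-y_c$. For $u\in\calW_c$ we have
\[
b_0(v,y_cv)=0,\qquad b_0(y_cv,y_cv)=-y_c^2\,b_0(v,v),\qquad b_0(y_cv,u)=-b_0(v,y_cu).
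\]
So $\calW_c+\calO_{C,c}[y_c]v$ is integral, contradicting maximality.

Over $\Kbar$ the bundle $\calW$ is therefore a sum of line bundles whose degrees add up to $0$. The sum of those of positive degree is defined over $K$ and is totally isotropic, so it is zero. Hence $\calW=W\otimes\calO_C$ with $W=\HH^0(C,\calW)$, and $b_0$ comes from a form $b'$ on $W$. Take for $\calE$ the bundle on $V$ defined by the $\pi_*\calO_V$-module $\calW$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Witt}]
The transfers in the statement lie in the kernel, because transfer commutes with extension of scalars. Conversely, let $b$ lie in the kernel, and take $b'$ and $\calE$ as in Lemma~\ref{lem:lattice}. The class $b-b'$ dies over $F$. So it is a multiple of the norm form of the quaternion algebra of $C$ \cite[Section X.4]{Lam}, and this algebra is split by $K(V)$. It remains to treat $b'$, which we may assume is nonzero.

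For a subsheaf $\calE'\subset\calE$ we have
\[
\deg\calE'=\chi(\pi_*\calE')\le2\operatorname{rank}\calE',
\]
with equality exactly when $\pi_*\calE'=W'\otimes\calO_C$ for a subspace $W'\subset W$. So $\calE$ is semistable of slope $2$. In the case of equality, $W'$ is nondegenerate because $b'$ is anisotropic. By (2), its orthogonal complement also comes from a subbundle of $\calE$. Decomposing $b'$ in this way, we may assume that $\calE$ has no proper nonzero subbundle of slope $2$ over $K$.

Then $D=\End(\calE)$ is a division algebra. Let $L$ be its center and $r$ its degree. The socle of $\calE_\Kbar$ is defined over $K$, so $\calE_\Kbar$ is polystable. A stable bundle of integral slope on an elliptic curve is a line bundle~\cite{Ati}. Thus
\[
\calE_\Kbar\simeq\bigoplus_{\tau:L\to\Kbar}\calL_\tau^{\oplus r},
\]
where the $\calL_\tau$ are distinct line bundles of degree $2$. It follows that $W=\HH^0(V,\calE)$ has dimension $2r$ over $L$. As $W$ is a $D$-module, $r^2$ divides $2r$. So $\dim_LW$ is $2$ or $4$.

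By (2) and duality for $\pi$, the form $b'$ defines a homomorphism $\calE\to\iota^*\calE^\vee\otimes\omega_{V/C}$. A line bundle $\calL$ of degree $2$ on $V_\Kbar$ satisfies $\calL\otimes\iota^*\calL\simeq\pi^*\calO(2)\simeq\omega_{V/C}$. Therefore $\iota^*\calL^\vee\otimes\omega_{V/C}\simeq\calL$. The pairing between the summands indexed by $\tau$ and $\tau'$ is thus given by maps $\calL_\tau\to\calL_{\tau'}$, and it vanishes for $\tau\ne\tau'$. This means that $L$ acts on $W$ by self-adjoint operators. So $b'=\Tr_{L/K}(b_L)$ for an anisotropic $L$-bilinear form $b_L$ on $W$.

Multiplication by $y$ on $W\otimes F$ commutes with $L$, is skew-adjoint for $b_L$, and has square $g$. Over $L(V)$ its two eigenspaces are totally isotropic, so $b_L$ becomes hyperbolic there. Since $L$ is algebraically closed in $L(V)$, the form $b_L$ has trivial discriminant. Being anisotropic, it must have dimension $4$, and so $b_L\simeq\lambda\,n_Q$ for a quaternion algebra $Q$ over $L$. This algebra is split by $L(V)$.
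\end{proof}

\section{Examples}\label{sec:examples}

\subsection{A torsor of index $2$}

Let $V$ be the curve $y^2=-2x^4+6x^2+4x-14$. According to \cite[Section 6.1]{Cre}, its Jacobian and Brauer class are
\[
E:y^2=x^3-10044x-338256,\qquad\calA_V=(-2,x+36).
\]
Let $K$ be any field of characteristic zero and let $n\ge2$. By Theorem~\ref{thm:main}(1), the kernel of $K_n(K)/2\to K_n(K(V))/2$ is generated by the elements
\[
N_{L/K}\{-2,\ x_0+36,\ u_3,\dots,u_n\}.
\]
Here $L/K$ is finite, $u_i\in L^\times$, and $(x_0,y_0)\in E(L)$ has $x_0\ne-36$. (The omitted points contribute nothing, since $-2$ is a square in $L$ when $x_0=-36$.)

By Theorem~\ref{thm:main}(2), an element of $K^\times$ is a product of norms from fields over which $V$ has a point if and only if it is a reduced norm from the quaternion algebra $(-2,x+36)$ over $K(E)$.

\subsection{A torsor with trivial relative Brauer group}

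Let $V$ be the curve $y^2=5x^4+3x^2+x+3$ over $\Q$. It has points over every completion except $\Q_5$ \cite[Section 6.4]{Cre}. So it has index $2$, and $\Br(V/\Q)=0$. Put $K=\Q(t)$. Since $E(K)=E(\Q)$ and $V_K$ has period and index $2$, we also have $\Br(V_K/K)=0$.

By local duality~\cite{Lic}, $\calA_V$ is nonzero on a nonempty open subset of $E(\Q_5)$. Choose a point $P$ in this set with rational $x$-coordinate. It is defined over a quadratic field $L=\Q(\sqrt a)$, and $\alpha=\calA_V(P)$ is a nonzero element of $\Br(V_L/L)$. The class
\[
\Cor_{L(t)/K}\bigl(\alpha\cup(t-\sqrt a)\bigr)\in\HH^3(V_K/K)
\]
has residue $\alpha$ at the closed point $t^2=a$, so it is nonzero. Hence the relative cohomology of $V_K$ is not generated by its relative Brauer group, and the corestrictions in Theorem~\ref{thm:main} are necessary.

In the same way, if $Q$ is the quaternion algebra of class $\alpha$, then $\Tr_{L(t)/K}((t-\sqrt a)\,n_Q)$ has a nonzero second residue at $t^2=a$. So the transfers in Theorem~\ref{thm:Witt} are necessary as well.

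\end{document}
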